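\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\NF}{{N_{\rm F}}}
\newcommand{\NC}{{N_{\rm C}}}
\newcommand{\MC}{{M_{\rm C}}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\M}{{\cal M}}
\newcommand{\R}{{\cal R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\qed}{{\tiny $\blacksquare$}}

\begin{document}

\begin{center}
{\large\bf Calabi-Yau Metrics on $SO$, $USp$ and General K\"ahler Quotients}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the K\"ahler quotients which describe the vacua of
supersymmetric $SO$, $USp$ and $SU$ QCD carry Ricci-flat K\"ahler cone
metrics, for all numbers of colors and flavors. We prove the same for
every semisimple gauge group, the exceptional ones included, and every
matter representation $V$ without singlets, provided that there are at
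least $(\dim V)^{10}$ flavors. For irreducible matter, the quotients with
an additional gauged $U(1)$ are then K\"ahler-Einstein. In the $SO$ and
$USp$ cases we also find the metric and the Ricci curvature of the known
potential $\Tr\sqrt{MM^\dagger}$ in closed form for all $\NF\ge\NC$, and
show that a function of this potential is in general not Ricci-flat.
The Ricci-flat potentials are obtained from an existence proof, not in
closed form.
\end{abstract}

\section{Introduction}

The classical moduli space of vacua of an ${\cal N}=1$ gauge theory
without a superpotential is a K\"ahler quotient of flat space. As a
complex variety it is the cone parametrized by the holomorphic gauge
invariants \cite{LT}. For the gauge groups $SO(\NC)$ and $USp(2\MC)$,
Eto, Fujimori, Gudnason, Nitta and Ohashi \cite{EFGNO} eliminated the
vector superfield and found the K\"ahler potential
\begin{equation}
K_0=\Tr\sqrt{MM^\dagger}\ , \label{K0}
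\end{equation}
where $M$ is the meson. The hyper-K\"ahler counterpart of this formula
appears also in the work of Kobak and Swann \cite{KS}. The scalar
curvature of (\ref{K0}) was computed in Ref.~\cite{EFGNO} for $\NF=\NC$,
and it does not vanish.

These moduli spaces are nevertheless often called Calabi-Yau cones,
because their canonical bundles are trivial \cite{Gray,HM,HMT}. For a
cone, this property does not imply that a Ricci-flat metric exists
\cite{GMSY}. Ref.~\cite{EFGNO} posed the problem of finding one on the
$SO$ and $USp$ quotients. It suggested the ansatz $K=f(K_0)$, which works
for cones over homogeneous spaces \cite{HKN}. It also asked for
extensions to the exceptional groups and to other representations.

Since then, the existence of a Ricci-flat cone metric has been shown to
be equivalent to an algebraic condition, K-stability
\cite{CS,HL,Li}. The condition involves all degenerations of the variety
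and is usually hard to verify. Toric cones always satisfy it
\cite{FOW,Berman}. For spherical varieties, Delcroix \cite{Del} and
Nghiem \cite{Ngh} reduced it to inequalities for a barycenter, which
must be checked case by case and can fail. K-stability of chiral rings
was introduced in Ref.~\cite{CXY}, and Futaki invariants of some small
SQCD examples were examined in Ref.~\cite{BHX}. The recent general
results on symplectic singularities \cite{XZ,Odaka} use a holomorphic
symplectic form, which ${\cal N}=1$ moduli spaces do not have in general.
We know of no existence proof for general $\NC$ and $\NF$, or for general
gauge groups.

Let $Q_a$ be the matter fields, $d$ the complex dimension of the moduli
space $\M$, and $\Omega$ its holomorphic volume form. By a {\it Calabi-Yau
cone potential} we mean a locally bounded plurisubharmonic function $K$
on $\M$ which is smooth on the whole non-singular locus and satisfies
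\begin{equation}
(i\partial\bar\partial K)^d={\rm const.}\times\Omega\wedge\bar\Omega\ ,
\qquad K(t^{\xi_a}Q_a)=t^2K(Q_a)\quad (t>0)\ , \label{CY}
\end{equation}
with a non-zero constant and some weights $\xi_a>0$. Its metric is a
Ricci-flat K\"ahler cone.

Our first aim is to solve the existence problem for the classical groups
completely.

\medskip\noindent{\bf Theorem 1:}
{\it Consider the $SO(\NC)$ or $USp(\NC=2\MC)$ theory with $\NF$
fundamentals, or the $SU(\NC)$ theory with $\NF$ fundamentals and $\NF$
anti-fundamentals. For all $\NC\ge2$ and all $\NF$, the moduli space
admits a flavor-invariant Calabi-Yau cone potential.}

\medskip
Our second aim is to remove the restriction on the group and on the
representation. The moduli space is then not spherical in general, and
its generators and relations are mostly unknown. The proof does not need
them.

\medskip\noindent{\bf Theorem 2:}
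{\it Let $G'$ be a compact connected semisimple group and $V$ a
representation of dimension $r$ without singlets. If $\NF\ge r^{10}$, the
moduli space of the $G'$ theory with $\NF$ copies of $V$ admits a
flavor-invariant Calabi-Yau cone potential.}

\medskip
Singlets would only add a flat factor. When the matter is irreducible,
$\log K$ is the potential of a K\"ahler-Einstein metric on the
$U(1)\times G'$ K\"ahler quotient, with orbifold points where the $U(1)$
action is not free. All our statements concern the classical moduli
space. In particular the $\xi_a$ are geometric weights, not the
dimensions of operators in the quantum theory.

Sec.~\ref{review} reviews the quotients and the existence criterion.
In Sec.~\ref{classical} we compute the curvature of (\ref{K0}) for all
$\NF\ge\NC$, rule out the ansatz $f(K_0)$ and prove Theorem~1.
Theorem~2 is proved in Sec.~\ref{general}, and Sec.~\ref{concl} discusses
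what remains open. Four lemmas used in the text are proved in
Appendix~\ref{app}.

\section{K\"ahler Quotients and Calabi-Yau Cones: A Review}\label{review}

\subsection{The Moduli Space of Vacua}

We abbreviate $n\equiv\NF$ and $N\equiv\NC$. Decompose
$V=V_1\oplus\cdots\oplus V_s$ into irreducible representations of
dimensions $r_a$, repetitions being allowed, and let $r=\sum_ar_a$. The
matter fields are $r_a$-by-$n$ matrices $Q_a$. Let $G$ be the image of
$G'^{\,\C}$ in $GL(V)$. The chiral ring and the moduli space are
\begin{equation}
\R=\C[Q_1,\dots,Q_s]^G\ ,\qquad \M={\rm Spec}\,\R\ .
\end{equation}
By the flavor symmetry we mean $U(n)^s$, with complexification
$\Gamma=GL(n,\C)^s$. We write $q_a(f)$ for the degree of $f$ in $Q_a$ and
put $\deg=\sum_aq_a$. ``Homogeneous'' always refers to all the $q_a$.

Suppose that $n\ge r_a$ for all $a$. Let $Q_a^{(1)}$ consist of the first
$r_a$ columns of $Q_a$. The baryon $B_a=\det Q_a^{(1)}$ is gauge
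invariant. Where all $Q_a$ have maximal rank, $G$ acts freely with closed
orbits, so that $d=nr-\dim G$. Contracting the flat volume form with a
basis of the gauge generators gives a nowhere vanishing $d$-form $\Omega$
on this part of $\M$, with
\begin{equation}
q_a(\Omega)=nr_a\ .
\end{equation}
In all the cases to which we apply the criterion below, $\Omega$
generates the canonical sheaf and $\M$ has canonical singularities
(Lemma~1).

By the Cauchy formula \cite{GW}, the ring decomposes as
\begin{equation}
\R=\bigoplus_\lambda\,(E_\lambda^*)^G\otimes F_\lambda\ . \label{Cauchy}
\end{equation}
Here $\lambda=(\lambda^1,\dots,\lambda^s)$, each $\lambda^a$ is a Young
diagram with rows $\lambda^a_1\ge\dots\ge\lambda^a_{r_a}\ge0$, and
$E_\lambda$ and $F_\lambda$ are the corresponding irreducible
representations of $\prod_aGL(V_a)$ and $\Gamma$.

\subsection{The Criterion for a Calabi-Yau Cone Metric}

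Degenerations of $\M$ are described by valuations. In this paper a
valuation is a function $v=c\,{\rm ord}_E$ on the rational functions of
$\M$, where $E$ is a prime divisor on a smooth birational model and
$c\ge0$ is rational. Its log discrepancy is
\begin{equation}
A(v)=c\,(1+{\rm ord}_E\,\Omega)\ .
\end{equation}
We call $v$ invariant if it is $\Gamma$-invariant. Three elementary facts
will be used.

\begin{itemize}
\item[(V1)] If $v$ is invariant, each space $\{f\in\R\,|\,v(f)\ge t\}$ is
a $\Gamma$-module. Hence $v$ is constant on the non-zero elements of an
irreducible multiplet. For general $f$, $v(f)$ is the least of these
constants among the multiplets in the module generated by $f$.
\item[(V2)] If $\Omega=h\,d\log y_1\wedge\dots\wedge d\log y_d$ with
rational functions $h$ and $y_i$, then $A(v)\ge v(h)$. Indeed, a
logarithmic form has at most a simple pole along $E$.
\item[(V3)] On an affine variety with canonical singularities, a
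valuation which is non-negative on the coordinate ring has non-negative
log discrepancy.
\end{itemize}

A {\it twist} of an invariant valuation is the invariant valuation equal
to $v+\sum_a\zeta_aq_a$ on homogeneous elements, with rational $\zeta_a$.
We call $v$ {\it normalized} if $v\ge0$ on $\R$ and $v(f)=0$ for some
homogeneous $f$ of positive degree. Choose a homogeneous basis $\{f\}$ of
$\R$ such that each space $\{v\ge t\}$ is spanned by a part of it. For
$F=v$ or $F=q_a$ we define
\begin{equation}
\av{F}=\lim_{t\to+0}\,t\,
\frac{\sum_fF(f)\,e^{-t\,\xi\cdot q(f)}}{\sum_fe^{-t\,\xi\cdot q(f)}}\ .
\label{avdef}
\end{equation}
The only analytic input of this paper is the following known result.

\medskip\noindent{\bf Criterion} \cite{HL,Li,NghReg}{\bf :}
{\it Let $\M$ have canonical singularities, with $\Omega$ generating its
canonical sheaf. Suppose that the weights $\xi_a>0$ satisfy
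\begin{equation}
\av{q_a}=nr_a\quad\mbox{for all }a\ . \label{Fut}
\end{equation}
Suppose also that there is a $\delta>0$ such that every invariant
valuation has a normalized twist $v$ with
\begin{equation}
A(v)\ge(1+\delta)\av{v}\ . \label{crit}
\end{equation}
Then $\M$ has a flavor-invariant Calabi-Yau cone potential with weights
$\xi_a$.}

\medskip
The translation from the references is as follows. The variety
${\rm Proj}\,\R$ with its orbifold divisor is a log Fano pair. Our
normalized valuations are the invariant divisorial valuations of this
pair, and $A$ is their log discrepancy. Summing over the degree in
(\ref{avdef}) shows that $\av{v}/\av{\deg}$ is the asymptotic mean of
$v/\deg$ with the weight $g=(\xi\cdot q/\deg)^{-d-1}$. Thus (\ref{Fut})
is the vanishing of the $g$-weighted Futaki invariant, $\av v$ is the
$g$-weighted expected vanishing order, and (\ref{crit}) is the valuative
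form of $\Gamma$-uniform $g$-Ding stability. Han and Li \cite{HL} proved
that this yields an invariant $g$-soliton. For this $g$, a soliton is the
same as a solution of (\ref{CY}) \cite{AC,Li}. Smoothness on the whole
non-singular locus is Theorem~1.5 of Ref.~\cite{NghReg}. If $s=1$, then
$g$ is constant and the soliton is a K\"ahler-Einstein metric on
${\rm Proj}\,\R$, which is the $U(1)\times G'$ quotient.

\section{The $SO(\NC)$, $USp(2\MC)$ and $SU(\NC)$ K\"ahler Quotients}
\label{classical}

Let $\epsilon=+1$ for $SO$ and $\epsilon=-1$ for $USp$. The meson is
$M=Q^{\rm T}JQ=\epsilon M^{\rm T}$, with $J$ the invariant tensor. For
$SU$ the meson is $M=\tilde QQ$ and the two baryons are $B,\tilde B$.
If $n<N$, or if $n\le N+1$ in the $USp$ case, $\M$ is the vector space of
mesons. Then $K=\Tr\,MM^\dagger$ proves Theorem~1. From now on $n\ge N$.

\subsection{The Metric and the Curvature}

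Consider $SO$ and $USp$. Where $B\neq0$, the independent entries $\phi$
of the first $N$ rows of $M$ are local coordinates, and by Lemma~1
\begin{equation}
\Omega=B^{-(n-N+\epsilon)}\,d^d\phi\ . \label{Omega}
\end{equation}
A flavor rotation brings $M$ to a diagonal form with entries $\mu_i$ for
$SO$, or with blocks $\mu_i\,i\sigma_2$ for $USp$, where $i=1,\dots,p$.
We introduce the constants
\begin{equation}
(p,\alpha,\beta,\kappa)=\left\{
\begin{array}{ll}
(N,\ n-N,\ 1,\ 1)&\mbox{for }SO\ ,\\[1mm]
(N/2,\ 2(n-N),\ 4,\ 1/2)&\mbox{for }USp\ .
\end{array}\right.
\end{equation}
A flavor-invariant potential $K$ is a symmetric function of
$x_i=\log\mu_i$. We denote its $x$-derivatives by $K_i$ and $K_{ij}$.

At a diagonal point with distinct $\mu_i>0$ the coordinates fall into
three types: the diagonal entries $\phi_i$, the blocks
$\phi_{(ij)}\in\C^\beta$ which connect $\mu_i$ with $\mu_j$, and the
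blocks $\phi_{(i)}\in\C^\alpha$ which connect $\mu_i$ with the last
$n-N$ flavors. The point is fixed by ${\mathbb Z}_2^{\,p}\times U(n-N)$
or $USp(2)^p\times U(n-N)$. Under this group the $\phi_i$ are singlets
and the blocks are inequivalent non-trivial irreducible representations.
It is therefore enough to vary one entry $z$ of each block. The $x_i$
then change only at second order, and perturbation theory for
$MM^\dagger$ gives
\begin{equation}
\partial_z\partial_{\bar z}x_i=-\partial_z\partial_{\bar z}x_j
=\frac{\kappa}{\mu_i^2-\mu_j^2}\quad(z\in\phi_{(ij)})\ ,\qquad
\partial_z\partial_{\bar z}x_i=\frac{\kappa}{\mu_i^2}\quad(z\in\phi_{(i)})\ .
\end{equation}
Along the diagonal, $x_i=\log|\phi_i|$. The metric is thus
\begin{equation}
ds^2=\sum_{i,j}\frac{K_{ij}}{4\mu_i\mu_j}\,d\phi_id\bar\phi_j
+\kappa\sum_{i<j}\frac{K_i-K_j}{\mu_i^2-\mu_j^2}\,|d\phi_{(ij)}|^2
+\kappa\sum_i\frac{K_i}{\mu_i^2}\,|d\phi_{(i)}|^2\ . \label{metric}
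\end{equation}
Formulas of this type hold on horosymmetric spaces in general
\cite{DelHoro}. Since $|B|^2=\prod_i\mu_i^{1/\kappa}$, we obtain
\begin{equation}
\frac{(i\partial\bar\partial K)^d}{\Omega\wedge\bar\Omega}\ \propto\
\det(K_{ij})\prod_{i<j}\left(\frac{K_i-K_j}{\mu_i^2-\mu_j^2}\right)^{\beta}
\prod_i\frac{K_i^{\alpha}}{\mu_i^{\alpha+\beta}}\ . \label{MA}
\end{equation}

For $K_0=\kappa^{-1}\sum_i\mu_i$ the right-hand side is proportional to
$1/{\cal D}$, where
\begin{equation}
{\cal D}=\prod_{i<j}(\mu_i+\mu_j)^\beta\prod_i\mu_i^{\beta-1}\ .
\end{equation}
The Ricci form is therefore $i\partial\bar\partial\log{\cal D}$, and its
components are given by (\ref{metric}) with $K$ replaced by
$\log{\cal D}$. (Compare the general formula for the Ricci form of a
K\"ahler quotient \cite{Futaki}.) Taking the trace, with the convention
$R=2g^{I\bar J}R_{I\bar J}$, we find
\begin{equation}
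R=2\kappa\Bigg[\sum_{i<j}\Bigg(\frac{\beta(1+2\alpha)}{\mu_i+\mu_j}
+\sum_k\frac{\beta^2\mu_k}{(\mu_k+\mu_i)(\mu_k+\mu_j)}\Bigg)
+\sum_i\frac{\alpha(\beta-1)}{\mu_i}\Bigg]\ .
\end{equation}
At $\alpha=0$ this reproduces both curvatures of Ref.~\cite{EFGNO}. For
$USp$ with $\NF>\NC$, the last term diverges as soon as one $USp(2)$
gauge symmetry is restored. This singularity is not visible in the scalar
curvature at $\NF=\NC$.

\subsection{The Ansatz $K=f(K_0)$}

For $K=f(K_0)$, the ratio (\ref{MA}) is proportional to
$f'^{\,d-1}(f'+K_0f'')/{\cal D}$. For $SO(2)$ and $USp(2)$ we have
${\cal D}\propto K_0^{\,Nn-d}$, so that
\begin{equation}
K=K_0^{\,Nn/d} \label{Calabi}
\end{equation}
solves (\ref{CY}). These are the familiar cones over
$\C P^{n-1}\times\C P^{n-1}$ and over the Grassmannian \cite{HKN}.
This proves Theorem~1 for $SO(2)$.

On the other hand, {\it no K\"ahler potential $f(K_0)$ is Ricci-flat for
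$SO(N\ge3)$ with $n\ge N$, or for $USp(N\ge4)$ with $n>N$.}
Ricci-flatness means that the logarithm $h$ of (\ref{MA}) is
pluriharmonic. Applying (\ref{metric}) to $h$ gives
$h=\gamma\sum_ix_i+{\rm const.}$, with $\gamma=0$ if $n>N$. Hence
${\cal D}\prod_i\mu_i^\gamma$ is a non-zero constant on each simplex
$\sum_i\mu_i={\rm const}$. For $USp$, the limit $\mu_1\to0$ contradicts
this. For $SO$, the same limit forces $\gamma=0$, and then the limit
$\mu_1,\mu_2\to0$ gives a contradiction.

One must therefore solve the real Monge-Amp\`ere equation which sets
(\ref{MA}) equal to a constant in all $p$ variables. We now show that it
has a solution.

\subsection{The Invariant Valuations}

We treat $SO(N\ge3)$, $USp(N)$ with $n>N$, and $SU(N)$ together. Thus
$s=1$ in the first two cases and $s=2$ in the third. For $SU$, let $\phi$
be the entries of $M$ in the first $N$ rows or columns. By Lemma~1,
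\begin{equation}
\Omega=(B\tilde B)^{-(n-N)}\,d^{d-1}\phi\wedge d\log(B/\tilde B)\ .
\label{OmegaSU}
\end{equation}
The decomposition (\ref{Cauchy}) has no multiplicities in these theories
\cite{GW}. For $SO$, the rows $\lambda_1,\dots,\lambda_N$ have equal
parity. For $USp$, they satisfy $\lambda_{2l-1}=\lambda_{2l}$. For $SU$,
the two diagrams have rows $\lambda_i+b$ and $\lambda_i-b$, with
$|b|\le\lambda_N$. Let $D_k$ and ${\rm Pf}_k$ be the leading $k$-by-$k$
minor and Pfaffian of $M$. The highest weight vectors are, respectively,
\begin{equation}
B^{\lambda_N}\prod_{k<N}D_k^{(\lambda_k-\lambda_{k+1})/2}\ ,\quad
\prod_{k\ {\rm even}}{\rm Pf}_k^{\,\lambda_k-\lambda_{k+1}}\ ,\quad
B^{\lambda_N+b}\tilde B^{\lambda_N-b}\prod_{k<N}D_k^{\lambda_k-\lambda_{k+1}}\ ,
\label{hw}
\end{equation}
where $\lambda_{N+1}=0$. Moreover $B^2\propto D_N$,
$B\propto{\rm Pf}_N$ and $B\tilde B=D_N$, respectively.

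Let $v$ be an invariant valuation. Apply Gaussian elimination to $M$,
removing two rows and columns at a time for $USp$. Let $y_{k,j}$ be the
independent entries in the $k$-th row and column of the remaining matrix,
at the step at which they are removed. For $USp$ we take the entries to
the right of the diagonal in the $k$-th row. Their number is $n-k+1$ for
$SO$, $n-k$ for $USp$, and $2(n-k)+1$ for $SU$. The change of variables
from $\phi$ to $y$ is triangular with unit Jacobian.

At a given step, the entries of the remaining matrix are minors
(Pfaffians for $USp$) of one fixed size, divided by a common denominator.
These minors or Pfaffians span one irreducible multiplet. By (V1) all
non-zero entries have the same valuation, and we write
$v(y_{k,j})=2v_k$. The entries at the next step are sums of such entries
and of products of two of them divided by the pivot. Hence
\begin{equation}
v_1\le v_2\le\dots\le v_N\ ,
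\end{equation}
with $v_{2l-1}=v_{2l}$ for $USp$. We twist $v$ so that $v_1=0$, and so
that $v(B)=v(\tilde B)$ for $SU$. Since $D_k$ and ${\rm Pf}_k$ are
products of pivots, we have $v(B)=\sum_kv_k$, and (\ref{hw}) gives
\begin{equation}
v=s\sum_kv_k\lambda_k\quad\mbox{on the multiplet }\lambda\ . \label{vlam}
\end{equation}
In particular, $v$ is normalized. Now substitute $dy=y\,d\log y$ in
(\ref{Omega}) or (\ref{OmegaSU}) and use (V2). In all three cases the
result is
\begin{equation}
A(v)\ge s\sum_k(n+N+1-2k)\,v_k\ . \label{Aclass}
\end{equation}

\subsection{The Existence of the Calabi-Yau Metrics}

We take all weights equal to
\begin{equation}
\xi=\frac{d}{sNn}=\left\{
\begin{array}{ll}
1-\dfrac{N-\epsilon}{2n}&\mbox{for }SO,\ USp\ ,\\[3mm]
1-\dfrac{N^2-1}{2Nn}&\mbox{for }SU\ .
\end{array}\right. \label{xi}
\end{equation}
By the Weyl dimension formula, the limit (\ref{avdef}) is an expectation
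value over $\lambda_1\ge\dots\ge\lambda_N\ge0$ with the density
$P\,e^{-s\xi\sum_i\lambda_i}$, where
\begin{equation}
P=\left\{
\begin{array}{ll}
\prod_{i<j}(\lambda_i-\lambda_j)\prod_i\lambda_i^{\,n-N}
&\mbox{for }SO,\ USp\ ,\\[2mm]
\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i(\lambda_i^2-b^2)^{n-N}
&\mbox{for }SU\ .
\end{array}\right. \label{P}
\end{equation}
For $USp$, the rows are identified in pairs and the $N/2$ vanishing
factors are omitted. For $SU$, we also integrate over $|b|\le\lambda_N$.
The measure defined by $P$ is homogeneous of degree $d$ and even in $b$.
Hence $\sum_i\av{\lambda_i}=Nn$ and $\av b=0$, which is (\ref{Fut}).

Fix $k$ with $0<k<N$, even for $USp$, and put $m=N-k$. Define
\begin{equation}
\ell_+=\frac1k\sum_{i\le k}\av{\lambda_i}\ ,\quad
\ell_-=\frac1m\sum_{j>k}\av{\lambda_j}\ ,\quad
\Sigma=\frac1{km}\sum_{i\le k<j}
\av{\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}}\ . \label{ells}
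\end{equation}
We claim that
\begin{equation}
\ell_+>n+m\ . \label{claim}
\end{equation}
These are the barycenter inequalities of Refs.~\cite{Del,Ngh} for the
present spaces. We prove them for all $N$, $n$ and $k$ at once by a
Schwinger-Dyson equation.

The vector field $\sum_{i\le k}\lambda_i\partial_i$, which rescales the
first $k$ rows, is tangent to every wall of the domain except
$\lambda_k=\lambda_{k+1}$, and there $P$ vanishes. Integration by parts
therefore gives no boundary term. For $SO$ it reads
\begin{equation}
\xi k\ell_+=k+\frac{k(k-1)}2+k(n-N)+\frac{km}2(1+\Sigma)\ .
\end{equation}
The four terms come from the divergence of the vector field, the pairs
$i<j\le k$, the factors $\lambda_i^{n-N}$, and the pairs $i\le k<j$. For
$USp$, each of the first two terms is smaller by $k/2$. For $SU$, the
left-hand side and the last three terms are doubled, and the equation
becomes an inequality because $\lambda_i^2/(\lambda_i^2-b^2)\ge1$. Thus
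\begin{equation}
\ell_+=n+\frac{m\Sigma}{2\xi}\quad(SO,\ USp)\ ,\qquad
2\xi\ell_+\ge2n-N+m\Sigma\quad(SU)\ . \label{SD}
\end{equation}

Suppose that $\ell_+\le n+m$. Since $k\ell_++m\ell_-=Nn$, we then have
$\ell_-\ge n-k$. Lemma~2 gives
\begin{equation}
\Sigma\ \ge\ \frac{\ell_++\ell_-}{\ell_+-\ell_-}\ \ge\ \frac{2n-N+2m}{N}
\ \ge\ \frac{2n-N}{n}+\frac{2m}{N}\ .
\end{equation}
For $SO$ and $USp$ the right-hand side exceeds
$2\xi=(2n-N+\epsilon)/n$, so that (\ref{SD}) gives $\ell_+>n+m$. For $SU$
we use $2m^2\ge2>(n+m)/n$ and obtain
\begin{equation}
2\xi\ell_+\ge(2n-N)\frac{n+m}{n}+\frac{2m^2}{N}
>\Big(2n-N+\frac1N\Big)\frac{n+m}{n}=2\xi(n+m)\ .
\end{equation}
Both contradict the assumption, and (\ref{claim}) follows.

Since $\sum_{i\le k}(n+N+1-2i)=k(n+m)$, the claim says that the numbers
\begin{equation}
c_k=\sum_{i\le k}\big[\av{\lambda_i}-(n+N+1-2i)\big]
\end{equation}
are positive for the allowed $k$, while $c_N=0$. Let $c>0$ be a lower
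bound for the former. We combine (\ref{vlam}) with (\ref{Aclass}) and sum
by parts, noting that odd $k$ do not contribute for $USp$:
\begin{equation}
A(v)-\av v\ \ge\ s\sum_{k<N}(v_{k+1}-v_k)\,c_k\ \ge\ s\,c\,v_N
\ \ge\ \frac{c}{Nn}\av v\ .
\end{equation}
This is (\ref{crit}) with $\delta=c/(Nn)$. Theorem~1 is proved.

\section{The K\"ahler Quotients for an Arbitrary Semisimple Group}
\label{general}

We now assume the hypotheses of Theorem~2, so that $r_a\ge2$ and
$n\ge r^{10}$. The invariant valuations can no longer be listed.
Instead we attach a single number $\theta$ to each of them. Both $A(v)$
and $\av v$ will be compared with $nr\theta$. The first falls short of it
by at most a multiple of $\theta$ which does not depend on $n$. The
second falls short by at least a multiple of $\sqrt n\,\theta$.

\subsection{The Weights}

Lemma~4 writes the averages (\ref{avdef}) as integrals over a convex cone
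$C$, which depends on $v$:
\begin{equation}
\av F=\frac{\int_CF\rho}{\int_C\rho}\ ,\qquad
\rho=\prod_{a=1}^s\prod_{i=1}^{r_a}(\lambda^a_i)^{n-r_a}
e^{-\xi_a\lambda^a_i}\ . \label{rho}
\end{equation}
Here $\lambda^a_i$, $q_a=\sum_i\lambda^a_i$ and $v$ are linear functions
on $C$, and each highest weight vector $f$ defines a point $z(f)\in C$.
The essential point is that the dimension $D$ of $C$ stays bounded as $n$
grows:
\begin{equation}
D+1\le r^2\ .
\end{equation}

We fix $\xi$ by volume minimization \cite{MSY}. Up to a constant factor,
$Z(\xi)=\int_C\rho$ is the leading coefficient of the Hilbert series and
does not depend on $v$. Consider it on the open simplex
$n\sum_ar_a\xi_a=d$, $\xi_a>0$. If $\xi_a=0$, the translation by $z(B_a)$
maps $C$ into itself and does not decrease $\rho$, so the integral
diverges. By Fatou's lemma $Z$ tends to infinity at the boundary of the
simplex. It therefore has a minimum, at which $\av{q_a}$ is proportional
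to $r_a$. As $Z$ is homogeneous of degree $-d$, we also have
$\sum_a\xi_a\av{q_a}=d$. Hence (\ref{Fut}) holds at the minimum. All we
need to know about these weights is
\begin{equation}
\xi_a\le\frac{d}{nr_a}\le\frac r2\ . \label{xibound}
\end{equation}

\subsection{The Log Discrepancy}

Take an invariant valuation, and let $v_0$ be its twist with $v_0(B_a)=0$
for all $a$. Lemma~3 shows that
\begin{equation}
u\equiv-v_0\ge0
\end{equation}
on all non-zero elements of $\R$. Let $\theta$ be the maximum of
$u(f)/\deg f$ over a finite set of homogeneous generators of $\R$. Then
\begin{equation}
v=\theta\deg-u
\end{equation}
is a normalized twist. By (V1) there is a highest weight vector $f_0$ of
positive degree with $u(f_0)=\theta\deg f_0$. If $\theta=0$, then $v$ is
trivial and (\ref{crit}) holds. We assume $\theta>0$.

Let $\M'$ be the moduli space made of the first $r_a+1$ columns of each
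$Q_a$, and $\Omega'$ its volume form. Write the other $n-r_a-1$ columns
as $Q_a^{(1)}U_a$. The matrices $U_a$ are gauge invariant. They identify
$\M$ birationally with the product of $\M'$ and a vector space, and
\begin{equation}
\Omega=\pm\prod_aB_a^{\,n-r_a-1}\ \Omega'\wedge dU\ .
\end{equation}
By Cramer's rule, each entry of $U_a$ is a ratio of two maximal minors of
$Q_a$. These minors form one irreducible multiplet, so $v$ vanishes on
the entries. Thus $v\ge0$ on the coordinate ring of the product, which
has canonical singularities by Lemma~1. From (V3) and $v(B_a)=r_a\theta$
we obtain
\begin{equation}
A(v)\ \ge\ \theta\sum_a(n-r_a-1)\,r_a\ \ge\ \theta\,\big[nr-r(r+1)\big]\ .
\label{Agen}
\end{equation}

\subsection{The Existence of the Calabi-Yau Metrics}

By (\ref{Fut}) we have $\av v=nr\theta-\av u$, so we need a lower bound
on $\av u$. The density $\rho$ is log-concave. It takes its maximum
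$\rho_*$ at the point
\begin{equation}
z_*=\sum_aL_a\,z(B_a)\in C\ ,\qquad L_a=\frac{n-r_a}{\xi_a}\ ,
\end{equation}
where $\lambda^a_i=L_a$ and $u=0$. Let $z_0=z(f_0)/\deg f_0$. Then
$u(z_0)=\theta$, and the numbers $\lambda^a_i(z_0)\ge0$ sum to one. Using
$\log(1+y)-y\ge-y^2/2$ for $y\ge0$, together with (\ref{xibound}), we
find for $\tau\ge0$
\begin{equation}
\log\frac{\rho(z_*+\tau z_0)}{\rho_*}\ \ge\
-\frac{\tau^2}2\sum_{a,i}\frac{\xi_a^2\,\lambda^a_i(z_0)^2}{n-r_a}
\ \ge\ -\frac{r^2\tau^2}{8(n-r)}\ .
\end{equation}
For $\sigma>0$, the set
$C_\sigma=\{z\in C\,|\,\rho(z)\ge e^{-\sigma}\rho_*\}$ is a compact
convex body of dimension $D$. By the last inequality it contains a point
at which
\begin{equation}
u=u_\sigma\equiv\frac{\theta\sqrt{8\sigma(n-r)}}{r}\ .
\end{equation}
Shrink $C_\sigma$ towards this point by a factor $1-t$. Since $u\ge0$ on
$C$, the shrunken copy lies in $\{u\ge tu_\sigma\}$. The mean of $u$ over
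$C_\sigma$ is therefore at least
\begin{equation}
u_\sigma\int_0^1(1-t)^Ddt=\frac{u_\sigma}{D+1}\ge\frac{u_\sigma}{r^2}\ .
\end{equation}
This classical property of centroids is often applied in K-stability with
the dimension of the whole variety \cite{BJ}. Here only $D$ enters.

Now write $\rho=\rho_*\int_0^\infty d\sigma\,e^{-\sigma}\,
{\bf 1}_{C_\sigma}$. The functions $\sqrt\sigma$ and ${\rm vol}\,C_\sigma$
are both non-decreasing, so Chebyshev's inequality gives
\begin{equation}
\av u\ \ge\ \frac{\theta\sqrt{8(n-r)}}{r^3}\,
\frac{\int d\sigma\,e^{-\sigma}\sqrt\sigma\ {\rm vol}\,C_\sigma}
{\int d\sigma\,e^{-\sigma}\,{\rm vol}\,C_\sigma}
\ \ge\ \frac{\theta\sqrt{2\pi(n-r)}}{r^3}\ .
\end{equation}
For $n\ge r^{10}$ we have $n-r\ge r^{10}/2$, and hence
$\av u\ge\sqrt\pi\,r^2\theta$. Also $r(r+1)\le\frac32r^2$. Combining
these with (\ref{Agen}) and $\av v\le nr\theta$, we arrive at
\begin{equation}
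A(v)-\av v\ \ge\ \Big(\sqrt\pi-\frac32\Big)r^2\theta
\ \ge\ \frac{r}{4n}\av v\ .
\end{equation}
This is (\ref{crit}) with $\delta=r/(4n)$. Theorem~2 is proved.

\section{Conclusion and Discussion}\label{concl}

We have shown that the $SO$ and $USp$ K\"ahler quotients, as well as the
moduli space of $SU$ SQCD, are Calabi-Yau cones in the metric sense for
all $\NC$ and $\NF$. The simplest examples are the hypersurfaces
$B^2=\det M$ for $SO(3)$ with three flavors and ${\rm Pf}\,M=0$ for
$USp(4)$ with six flavors. By (\ref{xi}) their weights are $\xi=2/3$ and
$\xi=7/12$. In the non-flat $SO$ and $USp$ cases the potential has the
form
\begin{equation}
K=\big(\Tr\sqrt{MM^\dagger}\big)^{1/\xi}\,e^{\varphi}\ ,
\end{equation}
where $\varphi$ depends only on the ratios $\mu_i/\mu_j$. The function
$\varphi$ is constant only for $SO(2)$ and $USp(2)$. The target spaces of
the lumps of Ref.~\cite{EFGNO}, namely the $U(1)\times SO$ and
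$U(1)\times USp$ quotients, all admit K\"ahler-Einstein metrics.

With sufficiently many flavors, the Calabi-Yau metric exists for every
semisimple gauge theory. This covers, for instance, $G_2$ with the
${\bf 7}$, $E_6$ with the ${\bf 27}$, and any simple group with adjoint
matter. The criteria for spherical varieties do not reach this
generality. Already $GL(7,\C)/G_2^{\C}$ has dimension $35$, whereas a
Borel subgroup of $GL(7,\C)$ has dimension $28$.

Several questions remain. We have not found $\varphi$ in closed form;
Eq.~(\ref{MA}) is a starting point for doing so. The bound
$\NF\ge r^{10}$ comes from crude estimates, and Theorem~1 shows that it
is far from optimal for the classical groups. Our proof of Theorem~2 uses
the gauge invariance of the baryons, so it does not give cone metrics for
gauge groups with $U(1)$ factors. Finally, the metrics found here are
singular cones. It would be interesting to know which of them are
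asymptotic cones of smooth complete Ricci-flat metrics.

\appendix
\section{Four Lemmas and Their Proofs}\label{app}

\subsection{The Holomorphic Volume Form}

\noindent{\bf Lemma 1:}
(a) Let $G$ be connected and semisimple, and let each $Q_a$ have more
than $r_a$ columns. Then $\Omega$ generates the canonical sheaf, and $\M$
has canonical singularities.
(b) Up to constant factors, $\Omega$ is given by (\ref{Omega}) and
(\ref{OmegaSU}) for $n\ge N$. The conclusion of (a) holds also for
$SO(N)$ and $SU(N)$ with $n=N$.

\smallskip\noindent{\bf Proof 1:}
(a) As $G$ is connected and has no characters, the irreducible factors of
an invariant are invariant, so $\R$ is factorial. Every prime divisor of
$\M$ is therefore the zero set of an invariant, and its preimage has
codimension one. The locus where some $Q_a$ drops rank has codimension at
least two, so its image contains no divisor. Thus $\Omega$ is regular and
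non-zero in codimension one, and it generates the canonical sheaf of the
normal variety $\M$. A reductive quotient of a vector space has rational
singularities \cite{Boutot}, and rational Gorenstein singularities are
canonical.

(b) Consider $SO$ and $USp$ on the locus $B\ne0$. The map
$Q^{(1)}\mapsto Q^{(1){\rm T}}JQ^{(1)}$ induces a finite unramified
covering of the non-degenerate forms by $G\backslash GL(N,\C)$. The other
columns of $Q$ are determined linearly by the other entries $\phi$. Hence
$\Omega/d^d\phi$ is a nowhere vanishing regular function of $Q$ on
$\{B\ne0\}$, that is, a constant times a power of $B$. The charge
$q(\Omega)=Nn$ fixes the power. The same argument applies to $SU$ on
$\{B\tilde B\ne0\}$, with the additional coordinate $\log(B/\tilde B)$
and with two charges. For $n=N$, the two formulas are the residue forms
of the hypersurfaces $B^2\propto\det M$ and $B\tilde B=\det M$. These
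generate the canonical sheaves, and Ref.~\cite{Boutot} applies as before.
\qed

\subsection{An Inequality for Ordered Eigenvalues}

\noindent{\bf Lemma 2:}
The quantities (\ref{ells}) satisfy
$\Sigma\ge(\ell_++\ell_-)/(\ell_+-\ell_-)$.

\smallskip\noindent{\bf Proof 2:}
Let $X$ and $Y$ be the arithmetic means of the first $k$ and the last $m$
rows, and put $T=kX+mY$. The function $\psi(t)=(1+t)/(1-t)$ is increasing
and convex on $[0,1)$. The mean of $\lambda_j/\lambda_i$ over the pairs
$i\le k<j$ is at least $Y/X$, by the inequality between the arithmetic
and harmonic means. Jensen's inequality then gives
$\Sigma\ge\psi(\av{Y/X})$.

The density is a homogeneous function times a function of $T$. Hence
$X/T$ is independent of $T$, and $\av{X/T}=\ell_+/\av T$. A second use of
Jensen's inequality gives
\begin{equation}
\av{\frac YX}=\frac1m\left(\av{\frac TX}-k\right)
\ge\frac1m\left(\frac{\av T}{\ell_+}-k\right)=\frac{\ell_-}{\ell_+}\ .
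\end{equation}
Thus $\Sigma\ge\psi(\ell_-/\ell_+)$. \qed

\subsection{Comparison of Invariants with the Baryons}

\noindent{\bf Lemma 3:}
Let $v$ be an invariant valuation with $v(B_a)=0$ for all $a$. Then
$v(f)\le0$ for every non-zero $f\in\R$.

\smallskip\noindent{\bf Proof 3:}
By (V1) and (\ref{Cauchy}), it suffices to consider a multiplet
$w\otimes F_\lambda$, where $w\in E_\lambda^*$ is non-zero and fixed by
$G$. Let $c$ be the value of $v$ on it.

We use a theorem of Kempf \cite{Kempf}: if a connected semisimple group
$H$ acts linearly and the orbit closure of a non-zero vector contains the
origin, then the stabilizer of that vector lies in a proper parabolic
subgroup. Take $H=\prod_aSL(V_a)$, which contains $G$. A proper parabolic
subgroup of $H$ preserves a non-trivial proper subspace of some $V_a$, so
it cannot contain $G$. Hence the origin is not in the closure of $Hw$.
It follows that there is an $H$-invariant homogeneous polynomial $I$ on
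$E_\lambda^*$, of some degree $e>0$, with $I(w)\ne0$.

Regard $Q^{(1)}=(Q_1^{(1)},\dots,Q_s^{(1)})$ as an element of
$\prod_aGL(V_a)$. The invariance of $I$ gives the polynomial identity
\begin{equation}
I\big(w\circ Q^{(1)}\big)=I(w)\prod_aB_a^{\,e|\lambda^a|/r_a}\ ,
\qquad|\lambda^a|=\sum_i\lambda^a_i\ .
\end{equation}
Every component of $w\circ Q^{(1)}$ belongs to $w\otimes F_\lambda$. The
left-hand side therefore has valuation at least $ec$, while the
right-hand side has valuation zero. Thus $c\le0$. \qed

\subsection{The Convex Cone}

The following construction is Okounkov's \cite{Okounkov}, adapted to $v$.

\smallskip\noindent{\bf Lemma 4:}
Let $n>r_a$ for all $a$, and let $v$ be an invariant valuation. There is
a closed convex cone $C$ of dimension $D=\sum_ar_a^2-\dim G$, with linear
functions $\lambda^a_i$ and $v$ on it, which has the following
properties.
\begin{itemize}
\item[(i)] Each highest weight vector $f\in\R$ defines a point
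$z(f)\in C$, at which these functions equal the weight and the valuation
of $f$. A homogeneous linear inequality in $\lambda$ and $v$ which holds
for all such $f$ holds on $C$.
\item[(ii)] The slice $\deg=1$ of $C$ is compact.
\item[(iii)] Eq.~(\ref{rho}) holds with the Lebesgue measure, and
$\int_C\rho$ is a $\xi$-independent multiple of
$\lim_{t\to0}t^d\sum_fe^{-t\xi\cdot q(f)}$.
\end{itemize}

\noindent{\bf Proof 4:}
Write $v=c\,{\rm ord}_E$ on a smooth projective model, and complete $E$
to a flag of subvarieties which are smooth at its final point. The
successive orders of vanishing define an additive map $\nu$ from the
non-zero rational functions to ${\mathbb Z}^d$, with $v=c\,\nu_1$. On a
finite-dimensional space of functions, the number of values of $\nu$
equals the dimension, and $|\nu(f)|\le{\rm const.}\times\deg f$ on $\R$
\cite{LM}.

The pairs $(\lambda,\nu(f))$, with $f$ a highest weight vector of weight
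$\lambda$, form a semigroup $S$. It has one point for each multiplet of
$\R$. By (V1), the sums in (\ref{avdef}) are sums over $S$ with the
weight $\dim F_\lambda$. Let $C_0$ be the closed convex cone spanned by
$S$. Its slice $\deg=1$ is compact. By Theorem~1.6 of Ref.~\cite{KK}, in
any closed convex cone lying in the relative interior of $C_0$, the
semigroup contains all sufficiently distant points of the lattice which
it generates. The sums are therefore Riemann sums, and they converge to
integrals over $C_0$.

By the Weyl formula, the leading part of $\dim F_\lambda$ on $C_0$ is
proportional to
\begin{equation}
\prod_{a,i}(\lambda^a_i)^{n-r_a}\ {\prod_{a,\,i<j\le r_a}}^{\!\!\!\prime}\ 
(\lambda^a_i-\lambda^a_j)\ ,
\end{equation}
where the prime omits the factors which vanish identically on $C_0$. No
$\lambda^a_i$ vanishes identically, because of the baryons. For each
factor in the primed product, add a coordinate $\eta$ with
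$0\le\eta\le\lambda^a_i-\lambda^a_j$. This defines the convex cone $C$,
and integration over the $\eta$'s reproduces that product. We put
$z(f)=(\lambda,\nu(f),\eta=0)$. Properties (i) and (ii) and
Eq.~(\ref{rho}) follow.

Finally, this computation shows that $\sum_fe^{-t\xi\cdot q(f)}$ has a
pole of order $D+\sum_ar_a(n-r_a)$ at $t=0$, with a coefficient
proportional to $\int_C\rho$. The order must equal $d=nr-\dim G$, which
gives the value of $D$. \qed

\end{document}
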